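# Solvable Cuspidalisation of Sections of Arithmetic Fundamental Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over a number field, a uniformly good section of the fundamental group of a proper hyperbolic curve lifts to every quotient of the Galois group of the function field whose cuspidal kernel is finite and solvable. For an arbitrary finite kernel it lifts over extensions of coprime degrees. Over any field of characteristic $0$, uniform goodness is equivalent to liftability for all finite abelian kernels. We also determine when a constant section over $F(t)$ lifts to the whole cuspidally abelian Galois group. If $F$ is finitely generated, only sections arising from points do. For another choice of $F$ we obtain uniformly good sections over a slim and regular field which do not lift, contrary to a statement of Saïdi.

**Contents**

- §0. Introduction
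- §1. Good Sections and Finite Cuspidalisations
- §2. Solvable Cuspidalisation over Number Fields
- §3. Lifting of Sections to Cuspidally Abelian Galois Groups

## §0. Introduction

Let $k$ be a field of characteristic $0$, and $X$ a proper, smooth, geometrically connected curve of genus $g\ge2$ over $k$. Write $G_X$ for the absolute Galois group of $k(X)$. There are exact sequences
$$1\to\Delta_X\to\pi_1(X)\to G_k\to1,\qquad 1\to I_X\to G_X\to\pi_1(X)\to1.$$
A *section* is a continuous splitting $s:G_k\to\pi_1(X)$ of the first sequence. It is *point-theoretic* if it arises from a point of $X(k)$. Grothendieck's section conjecture predicts that this is always so when $k$ is finitely generated. With a view to reducing the conjecture to its birational version, Saïdi posed the following problem.

**The Cuspidalisation Problem.** Given a quotient $G_X\twoheadrightarrow H\twoheadrightarrow\pi_1(X)$, does $s$ lift to a continuous homomorphism $G_k\to H$?

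Let $G_X^{\rm c\text{-}ab}$ and $G_X^{\rm c\text{-}sol}$ be the largest such quotients whose kernel over $\pi_1(X)$ is abelian, respectively prosolvable. The main result of [Saïdi], its Theorem A, states that over a slim and regular field $s$ lifts to $G_X^{\rm c\text{-}ab}$ if and only if it is uniformly good (cf. 1.1). Prosolvable kernels are studied in [Saïdi1]. There a further condition is required at each step, and $k$ is assumed to satisfy:

**(H)** $H^1(G_k,M)$ is finite for every finite $G_k$-module $M$.

Over $p$-adic fields the problem is now settled. Uniformly good sections are point-theoretic by [Bresciani], and all sections are by [OpenAI]. Number fields do not satisfy (H). The other results we know of in that case concern cuspidally central or geometrically abelian quotients (cf. [Borne-Emsalem-Stix], [Esnault-Wittenberg], [Harari-Stix]).

We call $H$ a *finite cuspidalisation* if its *kernel* $A_H=\operatorname{Ker}(H\to\pi_1(X))$ is finite. The group $G_X$ is the projective limit of the finite cuspidalisations. Our main result passes from abelian kernels to solvable kernels of any derived length, with no further condition on $s$.

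**Theorem A.** *Let $k$ be a number field. The following are equivalent.*

*(i) $s$ is uniformly good.*

*(ii) $s$ lifts to every finite cuspidalisation with solvable kernel.*

*(iii) For every finite cuspidalisation $H$ there are finite extensions $k_1,\dots,k_r$ of $k$, with $\gcd_i[k_i:k]=1$, such that each $s|_{G_{k_i}}$ lifts to $H$.*

*If they hold, $s$ lifts to a homomorphism of abstract groups $G_k\to G_X^{\rm c\text{-}sol}$ which is continuous on every decomposition group.*

The liftings in (ii) can be prescribed at finitely many places (cf. Theorem 2.3.2). By the theorem of [OpenAI], conditions (i)–(iii) hold for *every* section over a number field. The proof produces, from $s$, a point in the Brauer–Manin set of a homogeneous space, and then applies theorems of Demeio and of Harpaz–Wittenberg.

For finite abelian kernels no condition on the field is needed.

**Theorem B.** *Over any field of characteristic $0$, a section is uniformly good if and only if it lifts to every finite cuspidalisation with abelian kernel.*

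In §3 we study the passage to the projective limit. For a field $F$ and a prime $\ell$, let $F_\ell$ be the fixed field of an $\ell$-Sylow subgroup of $G_F$.

**Theorem C.** *Let $C$ be a curve as above over a field $F$ of characteristic $0$, and $s_0$ a section of $\pi_1(C)$. Let $k=F(t)$, $X=C_k$, and let $s$ be the base change of $s_0$.*

*(i) $s$ lifts to $G_X^{\rm c\text{-}ab}$ if and only if $s_0$ becomes point-theoretic over $F_\ell$ for every prime $\ell$.*

*(ii) If $F$ is finitely generated over $\mathbb Q$, then $s$ lifts to $G_X^{\rm c\text{-}ab}$ if and only if $s_0$ is point-theoretic.*

*(iii) There is a field $F\subset\overline{\mathbb Q}$ for which $k$ is slim and regular, and the following holds. Every $C$ has a section $s_0$ such that $s$ is uniformly good and lifts to every finite cuspidalisation, but does not lift to $G_X^{\rm c\text{-}ab}$.*

Assertion (ii) reduces the section conjecture to a lifting problem with abelian kernel, without any appeal to the birational conjecture. For proper hyperbolic curves it strengthens the theorem of [Bresciani1], which assumes a lifting to all of $G_X$. The idea of testing $s$ at a generic point comes from that paper. A different refinement, using abelian-by-central quotients, is given in [Pop].

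By (iii), Theorem A of [Saïdi] is false in its stated generality, and uniform goodness does not in general imply liftability to $G_X$. The gap in that proof also affects number fields (cf. 3.1), and we do not use the theorem.

Two questions over number fields remain open. We do not prove that a *continuous* lifting to $G_X^{\rm c\text{-}sol}$, or even to $G_X^{\rm c\text{-}ab}$, exists. Nor do we prove that one can take $k_i=k$ in Theorem A(iii).

## §1. Good Sections and Finite Cuspidalisations

In this section $k$ is any field of characteristic $0$. Homomorphisms are continuous unless we say otherwise.

### 1.1

A *neighbourhood* of $s$ is the finite étale cover $Y\to X$ given by an open subgroup $\pi_1(Y)\supseteq s(G_k)$. The curve $Y$ is geometrically connected, and the subgroups $\pi_1(Y)$ intersect in $s(G_k)$. By compactness, their base changes to any extension of $k$ are cofinal among the neighbourhoods of the base change of $s$. We write $G_Y\subseteq G_X$ for the preimage of $\pi_1(Y)$, and $G_s$ for the preimage of $s(G_k)$.

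The curve $Y$ is a $K(\pi,1)$. Hence, for $k'/k$ finite and $M$ a finite $G_{k'}$-module, $s$ induces a map
$$s^*:H^2(Y_{k'},M)\to H^2(k',M).$$
These maps commute with corestriction, since $s(G_k)\pi_1(Y_{k'})=\pi_1(Y)$.

**Definition 1.1.1** (cf. [Saïdi], Definitions 1.4.1 and 2.3.1). The section $s$ is *uniformly good* if $s^*c_1(L)=0$ in $H^2(k',\mu_m)$ for all neighbourhoods $Y$, all finite $k'/k$, all $L\in\operatorname{Pic}(Y_{k'})$, and all $m\ge1$.

The field $k$ is *slim* if the open subgroups of $G_k$ have trivial centre. It is *regular* if every $\ell$-adic cyclotomic character has infinite image.

### 1.2

Let $1\to A\to E\to G_k\to1$ be an extension of profinite groups with $A$ finite. For a field $L\supseteq k$, an *$L$-point* of $E$ is a homomorphism $G_L\to E$ over $G_k$.

For a finite cuspidalisation $H$, let $E_H\subseteq H$ be the preimage of $s(G_k)$. It is an extension of $G_k$ by $A_H$, and its $k$-points are the liftings of $s$ to $H$.

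**Lemma 1.2.1.** *There is a neighbourhood $Y$ such that the projection $G_s\to E_H$ extends to a $k(Y)$-point $\phi:G_Y\to E_H$. Moreover, $\phi$ factors through $\pi_1(U)$ for a dense open $U\subseteq Y$.*

*Proof.* Let $\overline H=\operatorname{Ker}(H\to G_k)$. Choose an open normal subgroup of $H$ meeting $A_H$ trivially, and let $W$ be its intersection with $\overline H$. Since $E_H\cap\overline H=A_H$, we have $WE_H=W\rtimes E_H$. This subgroup is open and contains $E_H$, so it is the preimage of $\pi_1(Y)$ for a neighbourhood $Y$. Let $\phi$ be the composite $G_Y\to W\rtimes E_H\to E_H$.

The geometric part of $G_Y$ has finite image under $\phi$. So $\phi$ kills the inertia groups at all but finitely many points of $Y$. ∎

**Proposition 1.2.2.** *Let $\mathcal C$ be a class of finite groups stable under subgroups and finite products. The following are equivalent.*

*(i) $s$ lifts to every finite cuspidalisation with kernel in $\mathcal C$.*

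*(ii) If an extension of $G_k$ by a group in $\mathcal C$ has a $k(Y)$-point for some neighbourhood $Y$, then it has a $k$-point.*

*Proof.* Lemma 1.2.1 gives (ii)⇒(i). Conversely, let $\psi:G_Y\to E$ be a point as in (ii). The subgroup $I_X\cap\operatorname{Ker}\psi$ is open in $I_X$ and normal in $G_Y$. Let $N$ be the intersection of its finitely many $G_X$-conjugates. Then $G_X/N$ is a finite cuspidalisation with kernel in $\mathcal C$. A lifting of $s$ to it has image in $G_Y/N$, and its composite with $\psi$ is a $k$-point of $E$. ∎

### 1.3

The next result contains Theorem B. The link between goodness and Brauer groups in (ii) goes back to [Stix] and [Saïdi], Proposition 1.6.6.

**Theorem 1.3.1 (Lifting to Finite Abelian Cuspidalisations).** *The following are equivalent.*

*(i) $s$ is uniformly good.*

*(ii) $\operatorname{Br}(k')\to\operatorname{Br}(k'(Y))$ is injective for every finite $k'/k$ and every neighbourhood $Y$.*

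*(iii) $H^2(k,M)\to H^2(k(Y),M)$ is injective for every finite $G_k$-module $M$ and every neighbourhood $Y$.*

*(iv) $s$ lifts to every finite cuspidalisation with abelian kernel.*

*Proof.* Proposition 1.2.2 gives (iii)⇔(iv). Shapiro's lemma, applied to $M=\operatorname{Ind}_{k'}^k\mu_m$, gives (iii)⇒(ii).

Assume (ii), and put $\beta=s^*c_1(L)$ for $L\in\operatorname{Pic}(Y_{k'})$. The class $c_1(L)-\beta$ vanishes on $s(G_{k'})$, hence on $Y'_{k'}$ for some neighbourhood $Y'\to Y$. A Chern class vanishes at the generic point. So $\beta$ dies in $\operatorname{Br}(k'(Y'))$, and $\beta=0$. This proves (i).

Assume (i). Suppose $mM=0$, and let $\alpha\in H^2(k,M)$ die over $k(Y)$. By purity, its image in $H^2(Y,M)$ is a finite sum of Gysin images of elements $a_P\in H^0(k(P),M(-1))$, where $P$ runs over closed points of $Y$. Let $P'\in Y(k(P))$ be the tautological point. The Gysin image of $a_P$ is $\operatorname{cor}_{k(P)/k}(c_1(\mathcal O(P'))\cup a_P)$. Applying $s^*$ gives
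$$\alpha=\sum_P\operatorname{cor}_{k(P)/k}\bigl(s^*c_1(\mathcal O(P'))\cup a_P\bigr)=0.$$
This proves (iii). ∎

## §2. Solvable Cuspidalisation over Number Fields

In this section $k$ is a number field. For each place $v$ we fix a decomposition group $G_v=G_{k_v}\subseteq G_k$.

### 2.1

We first construct local liftings. We use [Bresciani], Theorem 1.5: *over a finite extension of $\mathbb Q_p$, a section which is not point-theoretic has a neighbourhood whose index is divisible by $p$.*

**Lemma 2.1.1.** *If $s$ is uniformly good, then $s|_{G_v}$ is point-theoretic for every $v$. Whenever $s|_{G_v}$ is point-theoretic, it lifts to a homomorphism $t_v:G_v\to G_X$.*

*Proof.* At an archimedean place every section is point-theoretic (cf. [Stix], Appendix A).

Let $v$ be finite, let $k^h$ be the algebraic closure of $k$ in $k_v$, and let $Y$ be a neighbourhood. Passing to the limit in Theorem 1.3.1(ii) shows that $\operatorname{Br}(k^h)\to\operatorname{Br}(Y_{k^h})$ is injective. The map $\operatorname{Br}(Y_{k^h})\to\operatorname{Br}(Y_{k_v})$ is also injective. Indeed, by Greenberg's approximation theorem, every finitely generated $k^h$-subalgebra of $k_v$ has a $k^h$-point.

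Since $\operatorname{Br}(k^h)=\operatorname{Br}(k_v)$, the kernel of $\operatorname{Br}(k_v)\to\operatorname{Br}(Y_{k_v})$ is trivial. The order of this kernel is the index of $Y_{k_v}$ (cf. [Lichtenbaum]). The $Y_{k_v}$ are cofinal among the neighbourhoods of $s|_{G_v}$, so Bresciani's theorem gives the first assertion.

Suppose $s|_{G_v}$ arises from $x\in X(k_v)$. A compatible system of roots of a uniformiser splits the decomposition group at $x$ in the absolute Galois group of $k_v(X)$. Map this splitting to $G_X$, and conjugate it by a geometric element so that it lifts $s|_{G_v}$. ∎

### 2.2

Next we recall how an embedding problem gives a homogeneous space (cf. [Pál-Schlank], §9).

**Lemma 2.2.1.** *Let $E$ be an extension of $G_k$ by a finite group $A$. There is a homogeneous space $Z$ of some $\mathrm{SL}_{n,k}$, with geometric stabiliser $A$, such that:*

*(i) $\pi_1(Z)=E$, and $H^2(E,\mu_m)=H^2(Z,\mu_m)$ for all $m$;*

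*(ii) for every field $L\supseteq k$, every $L$-point of $E$ is induced, up to $A$-conjugacy, by a point of $Z(L)$.*

*Proof.* Let $\Gamma$ be the quotient of $E$ by an open normal subgroup meeting $A$ trivially. Then $\Gamma/A=\operatorname{Gal}(k'/k)$ for a finite Galois extension $k'/k$, and $E=\Gamma\times_{\operatorname{Gal}(k'/k)}G_k$. Embed $\Gamma$ in $\mathrm{SL}_n(\mathbb Q)$. Let it act on $\mathrm{SL}_n\times_k\operatorname{Spec}k'$ by right translation on the first factor and through $\operatorname{Gal}(k'/k)$ on the second. Let $Z$ be the quotient.

Then $Z_{\bar k}=\mathrm{SL}_{n,\bar k}/A$, and $\mathrm{SL}_{n,\bar k}\to Z$ is a pro-étale Galois cover with group $E$. The variety $\mathrm{SL}_{n,\bar k}$ is simply connected and has trivial $H^2$ with finite coefficients. So (i) follows from the Hochschild–Serre spectral sequence.

An $L$-point of $E$ gives a homomorphism $\rho:G_L\to\Gamma\subset\mathrm{SL}_n(\mathbb Q)$. By Hilbert 90, there is $h\in\mathrm{SL}_n(\bar L)$ with $\sigma(h)=h\rho(\sigma)$ for all $\sigma\in G_L$. Let $\iota:k'\to\bar L$ be the inclusion. Then $\sigma(h,\iota)=(h,\iota)\rho(\sigma)$. So the image of $(h,\iota)$ lies in $Z(L)$ and induces the given point. ∎

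Let $Z^c$ be a smooth compactification of $Z$. A family $(z_v)\in\prod_vZ(k_v)$ is *unobstructed* if $\sum_v\operatorname{inv}_vb(z_v)=0$ for all $b\in\operatorname{Br}(Z^c)$. We use two theorems.

**(D)** ([Demeio], Theorem 1.1.) *If $A$ is solvable, then $Z(k)$ is dense in the set of unobstructed families, for the product topology.*

**(HW)** ([Harpaz-Wittenberg], Théorème A.) *For any $A$, if an unobstructed family exists, then $Z^c$ has a zero-cycle of degree $1$.*

By the moving lemma, the cycle in (HW) can be chosen with support in $Z$.

### 2.3

Suppose that a lifting $t_v:G_v\to G_X$ of $s|_{G_v}$ is given for every $v$. Let $H$ be a finite cuspidalisation, and $t_{v,H}:G_v\to E_H$ the reduction of $t_v$. Let $Z$ be the space attached to $E_H$, and choose $z_v\in Z(k_v)$ inducing $t_{v,H}$.

The following key step carries over to $Z$ the reciprocity argument for sections in [Stix1] and [Harari-Stix].

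**Proposition 2.3.1.** *The family $(z_v)$ is unobstructed.*

*Proof.* Let $b\in\operatorname{Br}(Z^c)$ be killed by $m$. By the Kummer sequence and Lemma 2.2.1(i), $b|_Z$ comes from a class $\beta\in H^2(E_H,\mu_m)$. If $z\in Z(L)$ induces the $L$-point $\rho$, then
$$b(z)=\rho^*\beta\quad\text{in }\operatorname{Br}(L)[m]=H^2(G_L,\mu_m).\tag{2.1}$$

Take $Y$ and $\phi$ as in Lemma 1.2.1. By Lemma 2.2.1(ii), $\phi$ is induced by a point of $Z(k(Y))$. As $Y$ is a smooth curve and $Z^c$ is proper, this point extends to a morphism $f:Y\to Z^c$. The class $f^*b\in\operatorname{Br}(Y)[m]$ comes from some
$$\gamma\in H^2(Y,\mu_m)=H^2(\pi_1(Y),\mu_m).$$
By (2.1) for $L=k(Y)$, the inflation of $\gamma$ to $G_Y$ is $\phi^*\beta$.

The image of $t_v$ lies in $G_s$, so $\phi\circ t_v=t_{v,H}$. The composite of $t_v$ with $G_Y\to\pi_1(Y)$ is $s|_{G_v}$. Hence (2.1) for $L=k_v$ gives
$$b(z_v)=t_v^*\phi^*\beta=(s^*\gamma)|_{G_v}.$$
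Thus the $b(z_v)$ are the localisations of one class $s^*\gamma\in\operatorname{Br}(k)$, and their invariants sum to $0$. ∎

**Theorem 2.3.2 (A Local-Global Principle for Cuspidalisation).** *Assume that each $s|_{G_v}$ has a lifting $t_v$ to $G_X$. Let $H$ be a finite cuspidalisation.*

*(i) Let $T$ be a finite set of places. If $A_H$ is solvable, then $s$ has a lifting to $H$ whose restriction to $G_v$ is $A_H$-conjugate to $t_{v,H}$ for all $v\in T$.*

*(ii) In general, $s$ lifts to $H$ over finitely many finite extensions whose degrees have greatest common divisor $1$.*

*Proof.* The conjugacy class of the point of $E_H$ induced by $z\in Z(k_v)$ is locally constant in $z$. Indeed, it is determined by the fibre at $z$ of a finite étale $\Gamma$-torsor. By Proposition 2.3.1 and (D), there is a point of $Z(k)$ arbitrarily close to $z_v$ for all $v\in T$. It induces the lifting required in (i).

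For (ii), take the residue fields of the support of the zero-cycle given by (HW). ∎

### 2.4

*Proof of Theorem A.* Lemma 2.1.1 and Theorem 2.3.2 show that (i) implies (ii) and (iii). Theorem 1.3.1 gives (ii)⇒(i). If (iii) holds and $A_H$ is abelian, the class of $E_H$ in $H^2(k,A_H)$ vanishes by restriction and corestriction. So Theorem 1.3.1 also gives (iii)⇒(i).

For the last assertion, fix the $t_v$. Give the set of all maps $G_k\to G_X^{\rm c\text{-}sol}$ the compact topology of pointwise convergence. Let $H$ have finite solvable kernel, and let $T$ be finite. Denote by $\mathcal L(H,T)$ the set of maps whose reduction in $H$ is an abstract homomorphism lifting $s$, and is $A_H$-conjugate to $t_{v,H}$ on $G_v$ for each $v\in T$.

These sets are closed and form a filtered family. They are non-empty by Theorem 2.3.2(i), so they have a common element. This element is a homomorphism lifting $s$. Its restriction to $G_v$ is continuous, because its reduction in every $H$ is. Conjugation gives continuity on the other decomposition groups. ∎

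**Corollary 2.4.1.** *Over a number field, every section satisfies the conclusions of Theorem A.*

*Proof.* By [OpenAI], every section of a proper hyperbolic curve over a finite extension of $\mathbb Q_p$ is point-theoretic. So the $t_v$ exist, and Theorem 2.3.2 gives condition (ii) of Theorem A. ∎

This is our only use of [OpenAI].

For a set of primes $\Sigma$, let the superscript $(\Sigma)$ denote geometrically pro-$\Sigma$ quotients. For many $\Sigma$ the restriction on the kernel disappears.

**Corollary 2.4.2.** *Suppose that $2\notin\Sigma$ or $|\Sigma|\le2$, and let $s$ be a uniformly good section of $\pi_1(X)$. The induced section of $\pi_1(X)^{(\Sigma)}$ lifts to every quotient $G_X^{(\Sigma)}\twoheadrightarrow H'\twoheadrightarrow\pi_1(X)^{(\Sigma)}$ with finite kernel over $\pi_1(X)^{(\Sigma)}$.*

*Proof.* The image of $G_X$ in $H'\times\pi_1(X)$ is a finite cuspidalisation whose kernel is a $\Sigma$-group. This kernel is solvable by the theorem of Feit–Thompson or that of Burnside. ∎

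**Remark 2.4.3.** Colliot-Thélène's conjecture on rationally connected varieties predicts (D) for all $A$. By Proposition 2.3.1, it implies that uniformly good sections lift over $k$ to all finite cuspidalisations.

## §3. Lifting of Sections to Cuspidally Abelian Galois Groups

### 3.1

If $k$ satisfies (H), the liftings of $s$ to a finite cuspidalisation with abelian kernel form a finite set. Theorem 1.3.1 and compactness then recover Saïdi's criterion for lifting to $G_X^{\rm c\text{-}ab}$.

In general these sets are infinite. The proof of [Saïdi], Theorem 2.6(ii), obtains compatible liftings from the surjectivity of a map $H^1(G_k,M_1)\to H^1(G_k,M_2)$, where the $M_i$ are products of modules induced from $\hat{\mathbb Z}(1)$. By Shapiro's lemma and Kummer theory this is a norm map, which need not be surjective.

From now on $F,C,s_0,k=F(t),X,s$ are as in Theorem C. Write
$$P=\pi_1(C),\qquad\Delta=\pi_1(C_{\bar F}),\qquad P_2=\pi_1(C\times C)=P\times_{G_F}P.$$

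### 3.2

Fix a prime $\ell$. Let $C_2\subset C\times C$ be the complement of the diagonal, and put
$$J=\operatorname{Ker}(\pi_1(C_2)\to P_2),\qquad M=J^{\rm ab}/\ell.$$
Let $1\to M\to Q\to P_2\to1$ be the corresponding quotient of $\pi_1(C_2)$. Let $\Omega=P_2/P$ be the coset space of the diagonal subgroup. We view elements of $\mathbb F_\ell[[\Omega]]$ as $\mathbb F_\ell$-valued measures on $\Omega$.

The following is a form of [Mochizuki], Propositions 1.6 and 1.14.

**Lemma 3.2.1.** *There is an isomorphism of $P_2$-modules $M\simeq\mathbb F_\ell[[\Omega]](1)$. Let $\epsilon:M\to\mu_\ell$ be the total mass, and $Q_1$ the push-out of $Q$ by $\epsilon$. Then $Q_1$ does not split over $1\times\Delta$.*

*Proof.* Let $W$ run over the pointed connected finite étale covers of $(C\times C)_{\bar F}$, and let $D_W$ be the preimage of the diagonal. Consider the Gysin sequence
$$H^1(W,\mu_\ell)\to H^1(W\setminus D_W,\mu_\ell)\to H^0(D_W,\mathbb F_\ell)\to H^2(W,\mu_\ell).$$
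The outer terms vanish in the limit, because $C\times C$ is a $K(\pi,1)$. This identifies $\operatorname{Hom}(M,\mu_\ell)$ equivariantly with the continuous functions $\Omega\to\mathbb F_\ell$. Duality gives the first assertion.

In particular, $\epsilon$ spans $\operatorname{Hom}(M,\mu_\ell)^{P_2}$. By the five-term exact sequence, the class of $Q_1$ spans the kernel of
$$H^2(P_2,\mu_\ell)\to H^2(\pi_1(C_2),\mu_\ell)\subseteq H^2(C_2,\mu_\ell).$$
This kernel contains the class of the diagonal. The restriction of that class to $1\times\Delta$ is the class of a point of $C_{\bar F}$, which is non-zero. ∎

**Proposition 3.2.2.** *Suppose that $s$ lifts to the quotient of $G_X$ whose kernel over $\pi_1(X)$ is $I_X^{\rm ab}/\ell$. Then $s_0$ is point-theoretic over $F_\ell$.*

*Proof.* The hypothesis is preserved by finite extensions of $k$, so we may replace $k$ by $F(C)$. Then $X$ is the generic fibre of the second projection $C\times C\to C$, and $G_X\to\pi_1(C_2)$ maps $I_X$ into $J$. The lifting therefore gives a homomorphism
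$$\lambda:G_k\to Q\quad\text{lying over}\quad\sigma\mapsto(s_0(\sigma_F),\sigma_P)\in P_2.$$
Here $\sigma_F$ and $\sigma_P$ are the images of $\sigma$ in $G_F$ and $P$. Let $\lambda_1:G_k\to Q_1$ be the induced map.

For $y\in C(\bar F)$, choose a place of $\bar k$ above $y$. Its inertia group $\hat{\mathbb Z}(1)$ is mapped by $\lambda$ into $M$. This defines a measure
$$m_y\in\operatorname{Hom}(\hat{\mathbb Z}(1),M)=\mathbb F_\ell[[\Omega]],$$
which is invariant under the decomposition group. That group acts on $\Omega$ through
$$(s_0,s_y):G_{F(y)}\to P_2,$$
where $s_y$ is a section attached to $y$. Conjugating the place by an element of $G_k$ translates the measure. So the mass $d_y\in\mathbb F_\ell$ of $m_y$ depends only on the $G_F$-orbit of $y$.

First we show that $d_y=0$ for almost all $y$. Choose an open normal subgroup of $Q_1$ meeting $\mu_\ell$ trivially. Its preimage in $G_k$ is open, so it contains the inertia groups above all but finitely many points $y_1,\dots,y_r$. These inertia groups are killed by $\lambda_1$.

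Next we show that $\sum_jd_{y_j}\ne0$. On the geometric part of $G_k$, the map $\lambda_1$ factors through
$$\pi_1(C_{\bar F}\setminus\{y_1,\dots,y_r\})=\Bigl\langle a_i,b_i,c_j\ \Bigm|\ \prod_i[a_i,b_i]\prod_jc_j=1\Bigr\rangle.$$
Here the $c_j$ are inertia generators corresponding to one and the same generator of $\hat{\mathbb Z}(1)$. If the sum were zero, we would have $\prod_j\lambda_1(c_j)=1$, and hence $\prod_i[\lambda_1(a_i),\lambda_1(b_i)]=1$. This would split $Q_1$ over $1\times\Delta$, contrary to Lemma 3.2.1.

Grouping the sum by Galois orbits, we find $y$ with $d_y\ne0$ and $\ell\nmid[F(y):F]$. An $\ell$-Sylow subgroup $S$ of $G_{F(y)}$ is then a Sylow subgroup of $G_F$.

The group $S$ has a fixed point on every finite equivariant quotient of $\Omega$. Otherwise all orbits would have size divisible by $\ell$, and the invariant measure $m_y$ would have mass $0$. By compactness, $S$ fixes a point of $\Omega$. Represent this point by $(\delta,1)$ with $\delta\in\Delta$. Then
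$$s_0(\sigma)=\delta\,s_y(\sigma)\,\delta^{-1}\qquad(\sigma\in S).$$
As all $\ell$-Sylow subgroups are conjugate, this proves the proposition. ∎

*Proof of Theorem C(i).* Necessity follows from Proposition 3.2.2. For sufficiency we use Gaschütz's averaging argument.

Let $N_\ell$ be the pro-$\ell$ part of $I_X^{\rm ab}$, and $E_\ell$ the extension of $G_k$ by $N_\ell$ defined by $s$. Since $I_X^{\rm ab}=\prod_\ell N_\ell$, it suffices to split each $E_\ell$. The section $s$ is point-theoretic over $F_\ell(t)$, so $E_\ell$ has a splitting $\tau$ over $G'=G_{F_\ell(t)}$.

The space $G_k/G'$ is a limit of finite transitive $G_k$-sets of size prime to $\ell$. Hence it carries an invariant $\mathbb Z_\ell$-valued measure of mass $1$. Choose a continuous section $u$ of the $N_\ell$-torsor $E_\ell/\tau(G')\to G_k/G'$, and put
$$z(e)=\int_{G_k/G'}\bigl(e\,u(e^{-1}x)-u(x)\bigr)\,dx\in N_\ell\qquad(e\in E_\ell).$$
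This is a continuous crossed homomorphism, and it is the identity on $N_\ell$. So $z^{-1}(0)$ is a closed complement to $N_\ell$. ∎

### 3.3

Assume now that $F$ is finitely generated over $\mathbb Q$. We use [Bresciani], Theorem 1.7: *given distinct points $x_1,x_2$ on a proper hyperbolic curve over an algebraically closed field of characteristic $0$, there is a finite étale cover on which no divisor class $[y_1]-[y_2]$, with $y_i$ above $x_i$, is torsion of order prime to $\ell$.*

**Proposition 3.3.1.** *If $s_0$ is point-theoretic over $F_\ell$ for one prime $\ell$, then it is point-theoretic over $F$.*

*Proof.* As $Y$ runs over the neighbourhoods of $s_0$, the curves $Y_{\bar F}$ form the universal cover of $C$, with $G_F$ acting through $s_0$. By hypothesis there are compatible points $y_Y\in Y(F_\ell)$ inducing the restriction of $s_0$. It suffices to show that they are $F$-rational.

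Fix $\sigma\in G_F$. Let $B$ be the jacobian of $Y$, and put $F'=F(y_Y)$. The difference between $s_0$ and the section of $y_Y$ is a class in $H^1(F',T_\ell B)$. It vanishes on an $\ell$-Sylow subgroup, so it is zero. Conjugating by $s_0(\sigma)$ gives the same statement for $\sigma y_Y$ over $\sigma F'$.

Over $F''=F'\cdot\sigma F'$, the $\ell$-adic Kummer class of $[y_Y]-[\sigma y_Y]$ therefore vanishes. So this point lies in $\bigcap_n\ell^nB(F'')$. The group $B(F'')$ is finitely generated, so the point is torsion of order prime to $\ell$. This holds for every $Y$.

Suppose $y_Y\ne\sigma y_Y$ for some $Y$. The cover of $Y_{\bar F}$ given by Bresciani's theorem is dominated by $Y'_{\bar F}$ for some neighbourhood $Y'\to Y$. Pushing $[y_{Y'}]-[\sigma y_{Y'}]$ forward to that cover gives a contradiction. ∎

*Proof of Theorem C(ii).* A point-theoretic section lifts to $G_X$, as in Lemma 2.1.1. The converse follows from Propositions 3.2.2 and 3.3.1. It needs only the kernel $I_X^{\rm ab}/\ell$ for a single prime $\ell$. ∎

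### 3.4

*Proof of Theorem C(iii).* For almost all pairs $(\sigma_1,\sigma_2)\in G_{\mathbb Q}^2$, the fixed field $F$ is pseudo algebraically closed and $G_F$ is free profinite of rank $2$ (cf. [Fried-Jarden], Theorems 18.5.6 and 18.6.1). For almost all $\sigma_1$, every $\ell$-adic cyclotomic character takes a value of infinite order at $\sigma_1$. Choose a pair with all these properties.

Then $k=F(t)$ is regular. It is also slim. Indeed, its finite extensions are Hilbertian, and the absolute Galois group of a Hilbertian field has trivial centre (cf. loc. cit., Proposition 16.11.6).

Let $s_0$ be any section of $\pi_1(C)$. Its neighbourhoods are geometrically connected, so they have infinitely many $F$-points. By cofinality, every neighbourhood of $s$ has infinitely many $k$-points. Given a finite cuspidalisation $H$, take $U$ and $\phi$ as in Lemma 1.2.1. The section of a point of $U(k)$, composed with $\phi$, is a lifting of $s$ to $H$. In particular, $s$ is uniformly good by Theorem 1.3.1.

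By Proposition 3.2.2, it remains to find $s_0$ which is not point-theoretic over $F_\ell$, for a fixed $\ell$. Fix one section of $\pi_1(C)$, and put $V=\Delta^{\rm ab}\otimes\mathbb Z_\ell$. Every section has a difference class in $H^1(G_F,V)$ relative to the fixed one. Since $G_F$ is free, a section can be prescribed arbitrarily on two generators, so all classes occur.

The group $H^1(G_F,V)$ is the cokernel of a map $V\to V^2$. It has rank at least $2g$, so it is uncountable. Restriction to the Sylow subgroup $G_{F_\ell}$ is injective on it, whereas $C(F_\ell)$ is countable. Hence only countably many classes come from sections which are point-theoretic over $F_\ell$. Any other class gives the required $s_0$. ∎
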